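\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ques}[prop]{Question}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{adden}[prop]{Addendum}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\HH{{\rm H}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cZ{{\mathcal Z}}
\def\Int{\mathop{\rm int}\nolimits}
\def\co{\colon\thinspace}
\def\Hinf{{\rm H}_2^\leftarrow}
\begin{document}
\title{Minimal genera of open 4--manifolds with 3--handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the adjunction inequality can be imposed on any open 4--manifold by choosing its smoothing. A set of characteristic classes, on the manifold or on an oriented finite cover, satisfies the inequality in some smoothing if and only if it is bounded on each homology class. Consequently, the minimal genus function can be made to dominate any seminorm on the homology that integral cohomology detects, and the genus function at infinity can be made infinite on all detected classes, for arbitrary ends. Earlier control of this kind depended on 2--handlebodies and Stein surfaces. Our proof replaces each 3--handle by a thickened 3--manifold with Casson handles attached, chosen to be compatible with finitely many symplectic structures, of either orientation, at once.
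\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about a smooth structure on a 4--manifold $X$ can be expressed through its genus function $G$, which assigns to each class in $\HH_2(X)$ the least genus of a smooth surface representing it. The main source of lower bounds is the adjunction inequality
\begin{equation}\label{AI}
2g(F)-2\ge F\cdot F+|\langle c,F\rangle|,
\end{equation}
where $c$ is a class singled out by gauge theory, such as the first Chern class of a symplectic structure. Gompf \cite{G} made this inequality into a tool for smoothing open 4--manifolds. Suppose $X$ is the interior of a 2--handlebody, that is, a handlebody with indices at most 2. By trading its 2--handles for Casson handles, he obtained a single smoothing that embeds in many different Stein surfaces. It therefore satisfies (\ref{AI}) for many classes $c$, and its minimal genera can be made large in a controlled way.

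The restriction on indices is built into this method, because Stein surfaces have no 3--handles. Some other manifolds are reached in \cite{G} by embedding them in 2--handlebodies or by deleting lines, but a general open 4--manifold is out of range. Even the punctured 4--torus embeds in no 2--handlebody, since it contains a nonseparating closed hypersurface. At the other extreme there is no restriction: every open 4--manifold has a smoothing whose genus function is as small as the topology allows \cite[Theorem~8.1]{G}. This leaves the following question.

\begin{ques}\label{Q}
How large can the genus function be made on an arbitrary open 4--manifold? Which adjunction inequalities can its smoothings satisfy?
\end{ques}

We answer the second part completely. An {\em open 4--manifold} will mean a connected, noncompact topological 4--manifold without boundary, orientable or not. Coefficients are integral, and a class $c\in\HH^2$ is {\em characteristic} if it reduces to $w_2$. A set $\cC\subset\HH^2$ is {\em bounded} if $\sup_{c\in\cC}|\langle c,\alpha\rangle|$ is finite for each $\alpha\in\HH_2$.

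\begin{thm}\label{mainthm}
Let $X$ be an open 4--manifold, and let $\widetilde X$ be an oriented finite cover, not necessarily connected. For a set $\cC$ of characteristic classes on $\widetilde X$, the following are equivalent:
\begin{itemize}
\item[a)] $\cC$ is bounded.
\item[b)] $X$ has a smoothing such that, for each $c\in\cC$, every open $U\subset\widetilde X$ with compact closure embeds smoothly, preserving orientation, in a closed symplectic 4--manifold with $b_2^+>1$ whose first Chern class agrees with $c$ on $\HH_2(U)$.
\item[c)] $X$ has a smoothing such that (\ref{AI}) holds for every $c\in\cC$ and every smooth, closed, connected, oriented surface $F\subset\widetilde X$ of positive genus.
\end{itemize}
When they exist, such smoothings can be found in every stable isotopy class.
\end{thm}

Call a homology class {\em detected} if some integral cohomology class is nonzero on it. If $\HH_2(X)$ is free abelian, every nonzero class is detected. If it is finitely generated, the undetected classes are the torsion classes.

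\begin{thm}\label{norm}
Let $X$ be an open 4--manifold, and let $\|\cdot\|$ be any seminorm on $\HH_2(X)$ that vanishes on the undetected classes. Then $X$ has a smoothing in which every smooth, closed, connected, oriented surface $F$ of positive genus satisfies
$$2g(F)-2\ge|F\cdot F|+\|F\|,$$
where the term $|F\cdot F|$ is omitted if $X$ is nonorientable.
\end{thm}

\noindent Linear growth is the most one can ask of the last term, since $G(n\alpha)\le nG(\alpha)$ for $n>0$ when $X$ is oriented and $\alpha\cdot\alpha=0$. For a single class we can prescribe the value exactly. Let $G^{\rm TOP}$ denote the genus function for tame topological surfaces.

\begin{thm}\label{exact}
Let $X$ be an orientable open 4--manifold, and suppose some cohomology class takes the value 1 on $\alpha\in\HH_2(X)$. Then every integer $g\ge\max\{G^{\rm TOP}(\alpha),2\}$ equals $G(\alpha)$ for some smoothing of $X$.
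\end{thm}

The second invariant of \cite{G} is the genus function at infinity $G_\infty$, defined on the inverse limit $\Hinf(X)$ of the groups $\HH_2(X-K)$ over compact subsets $K$. It is controlled there for collared ends, and for ends modeled on suitable nests of 2--handlebodies. We need no hypothesis on the ends.

\begin{thm}\label{infinity}
Every open 4--manifold $X$ has a smoothing in which $G_\infty(\alpha)=\infty$ for every $\alpha\in\Hinf(X)$ whose image in some $\HH_2(X-K)$ is detected.
\end{thm}

The proofs give up Stein structures in favor of weakly convex symplectic ones, and rest on two constructions in Section~\ref{Handles}. The first is a symplectic substitute for a 3--handle. If $c_1$ vanishes on a closed surface $\Sigma$ in a convex boundary, we attach a product $N\times I$ along $\Sigma\times I$, where $N$ is a 3--manifold bounded by $\Sigma$. Unfortunately, $N$ depends on the contact structure near $\Sigma$, whereas one smoothing must serve many classes $c$ and both orientations. The second construction removes this dependence. It attaches Weinstein handles to finitely many such products until their top faces all become the same 3--manifold. A collar of this common face, with Casson handles attached, contains the original 3--handle topologically.

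These constructions have several antecedents. The use of Casson handles and their common refinements comes from \cite{Ann} and \cite{G}. Weakly convex structures on $M\times I$, for closed $M$ with a taut foliation, are due to Eliashberg and Thurston \cite{ET}. Our 3--handle is a relative version for fibrations, related to the toroidal handles of Niederkr\"uger and Wendl \cite{NW} and the Liouville handles of Avdek \cite{Av}. Its underlying 3--manifold is modeled on Kronheimer and Mrowka's closures of sutured manifolds \cite{KM2}. The second construction exchanges 1--handles with 2--handles, as in the modifications that Akbulut and Yasui \cite{AY} use to control minimal genera in compact 2--handlebodies. A closely related embedding theorem is Mukherjee's \cite{Mu}, that every closed, oriented 3--manifold embeds topologically in a simply connected, closed symplectic 4--manifold. Other methods for open 4--manifolds, such as \cite{BE}, \cite{Ta}, \cite{B} and \cite{EHL}, are based on exotic copies of $\R^4$.

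Section~\ref{Prelim} collects the background. Section~\ref{Main} contains our Main Lemma~\ref{main} and the proofs of Theorems~\ref{mainthm} and~\ref{norm}, and Section~\ref{Ends} proves Theorem~\ref{infinity}. Section~\ref{Related} proves Theorem~\ref{exact} and constructs smoothings with finite, nonminimal kinkiness at infinity, whose existence was left open at the end of \cite{G}. We make no progress on undetected classes; see Question~\ref{last}.

\section{Preliminaries}\label{Prelim}

Surfaces representing homology classes are closed and oriented, and the genus of a disconnected surface is the sum over its components. For $\alpha\in\Hinf(X)$, the value $G_\infty(\alpha)$ is the supremum, over compact $K$, of the minimal genus of the image of $\alpha$ in $X-K$. Two smoothings are {\em stably isotopic} if they become isotopic on $X\times\R$. The obstruction lies in $\HH^3(X;\Z_2)$, and on an open 4--manifold every stable isotopy class contains a smoothing \cite{Q}, \cite{FQ}. Every smooth, oriented 4--manifold, compact or not, has a characteristic class, by a theorem of Teichner and Vogt \cite[Section~5.7]{GS}.

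Handlebodies are locally finite, with handles attached in order of increasing index. We use the cellular chain groups $C_*$ generated by the handles, and call a set of cochains {\em bounded} if it takes only finitely many values on each handle.

\begin{lem}\label{algebra}
a) For any bounded set $\cU\subset\HH^2(H)$ on a handlebody $H$, there is a bounded set of cocycles $y_u$, $u\in\cU$, with $y_u$ agreeing with $u$ on $\HH_2(H)$.

b) For any manifold $X$, the quotient of $\HH_2(X)$ by its undetected classes is free abelian. The coordinates for any basis are given by classes $u_i\in\HH^2(X)$.
\end{lem}

\begin{proof}
The 2--cycles form a direct summand of $C_2$, since the quotient embeds in the free group $C_1$. Fix a projection $p$ onto them, and let $y_u(x)=\langle u,p(x)\rangle$. The quotient in (b) is a countable subgroup of a product of copies of $\Z$, so it is free \cite{Sp}. The classes $u_i$ exist by the Universal Coefficient Theorem.
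\end{proof}

\begin{de}
A {\em convex manifold} is a symplectic 4--manifold $(V,\omega)$, not necessarily compact, together with a positive, cooriented contact structure $\xi=\ker\alpha$ on $\partial V$ such that $\alpha\wedge\omega>0$. It is {\em exact} near a subset of $\partial V$ if $\omega$ has a primitive there that restricts to such a form $\alpha$.
\end{de}

\noindent Thus, compact convex manifolds are weak symplectic fillings, possibly with disconnected boundary. A {\em Weinstein handle} is a standard 0--handle, a 1--handle attached at two boundary points, or a 2--handle attached along a Legendrian knot with framing one less than the contact framing. Attaching such a handle preserves convexity, and preserves exactness if present. It changes the structure only in a preassigned neighborhood of the attaching sphere. (See \cite{E1} and \cite{W} for the exact case, and \cite[Section~2]{EH} for the local reduction to that case.) We use the following standard facts \cite{Ge}, \cite{GS}. Adding a zigzag to a Legendrian knot lowers its contact framing by 1 and changes its rotation number by $\pm1$, with either sign available. Under Legendrian connected sum, rotation numbers add, and the contact framing is one more than the sum of the contact framings. The rotation number is the relative Chern number of the resulting 2--handle.

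\begin{thm}\label{adj}
Let $V$ be a compact, connected convex manifold. Then $V$ embeds symplectically in a closed symplectic 4--manifold with $b_2^+>1$. In any such closed manifold, a connected, generically immersed surface $F$ with genus $g$ and $k$ positive double points, where $g+k>0$, satisfies
$$2(g+k)-2\ge F\cdot F+|\langle c_1,F\rangle|.$$
\end{thm}

\begin{proof}
Weinstein handles make $b_2^+(V)>1$, and each boundary component can then be capped \cite{E2}, \cite{Et}. Blow up the negative double points and smooth the positive ones. This gives an embedded surface of genus $g+k$ and changes neither term on the right. By Taubes \cite{T1}, \cite{T2}, the class $c_1$ is a Seiberg--Witten basic class and the manifold has simple type. The inequality is then \cite{KM1}, \cite{MST} for $F\cdot F\ge0$, and \cite{OS} for $F\cdot F<0$.
\end{proof}

We will need 2--handles with genus. Let $F_g$ be the compact, oriented surface of genus $g$ with one boundary circle, and let $a_1,b_1,\dots,a_g,b_g$ be a standard system of curves on it. The genus--$g$ Heegaard splitting of $D^2\times I$ can be written
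\begin{equation}\label{heegaard}
D^2\times I=(F_g\times I)\cup A\cup B,
\end{equation}
where $A$ consists of 3--dimensional 2--handles on the curves $a_i\times\{1\}$, and $B$ consists of such handles on the curves $b_i\times\{0\}$. A {\em genus--$g$ handle} is a copy of $F_g\times D^2$, attached along $\partial F_g\times D^2$ to a framed knot. Multiplying (\ref{heegaard}) by an interval shows that it becomes an ordinary 2--handle when we add 2--handles along a link $w\subset F_g\times S^1$. (This is the capped surface picture of \cite{FQ}.) The link $w$ consists of the curves $a_i$ in one copy of $F_g$ and the curves $b_i$ in another, framed by these surfaces. The model has an orientation-reversing symmetry, so it can be used with either orientation.

\begin{lem}\label{genus}
Let $\ell$ be a framed knot in the boundary of a convex manifold $V$. For all large $g$, a genus--$g$ handle on $\ell$ can be realized by Weinstein handles attached near $\ell$, so that $w$ is Legendrian and its framing is the contact framing. Given a complex trivialization of $TV$ near $\ell$, any prescribed integer of the correct parity can be realized as the relative Chern number of the core $F_g$, for all large $g$.
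\end{lem}

\begin{proof}
The disk cotangent bundle $T^2\times D^2$ of the torus is obtained from the Weinstein 1--handlebody $F_1\times D^2$ by adding a Weinstein 2--handle whose cocore is a fiber. Its attaching circle $\ell_0$ has contact framing one more than the product framing, and has rotation number 0 since $c_1=0$. The conormal lifts of the two coordinate circles of $T^2$ are Legendrian and miss this handle. They form the link $w$ for $g=1$, with the required framings.

Make $\ell$ Legendrian with rotation number $r$, and let its contact framing exceed the given framing by $d\in\Z$. Boundary sum $V$ with $g$ copies of $F_1\times D^2$, and form the Legendrian connected sum of $\ell$ with the $g$ copies of $\ell_0$. After we add $m=d+2g-1$ zigzags, a Weinstein 2--handle on this knot completes the genus--$g$ handle. None of this disturbs the copies of $w$. The relative Chern number can be any of $r-m,r-m+2,\dots,r+m$.
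\end{proof}

The next lemma is a case of the symplectic round handles of \cite{Ad} and \cite{Av}.

\begin{lem}\label{round}
Let $D^2\times S^1\subset\partial V$ be a neighborhood of a Legendrian knot, parametrized by the contact framing. For each $g$, Weinstein handles attached in this neighborhood replace it by $F_g\times S^1$, rel boundary.
\end{lem}

\begin{proof}
Take $g$ pairs of parallel Legendrian copies $\{p\}\times S^1$ of the knot. For each pair, attach a 1--handle joining its two members, and form the Legendrian connected sum of the first with the reverse of the second across this handle. The Weinstein framing of the sum is the sum of the two contact framings. Hence, the 1--handle and the Weinstein 2--handle on the sum form a round handle, the product of $S^1$ with a 3--dimensional 1--handle attached to $D^2$. This raises the genus by 1.
\end{proof}

Finally, we recall three facts about Casson handles; see \cite[Section~2]{G}. First, each is homeomorphic to $D^2\times\R^2$ rel its attaching region \cite{F}. Second, any finite collection of Casson handles has a {\em common refinement}, a Casson handle that embeds smoothly in each of them rel attaching region. Third, for any framed knot in the boundary of a convex manifold, there is a Casson handle on that knot whose finite subtowers are built from Weinstein handles \cite[proof of Theorem~3.1]{Ann}. This last fact holds because each positive double point raises the available framing by 2, so one only needs enough of them at each stage.

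\section{Symplectic 3--handles}\label{Handles}

Let $\Sigma\subset\partial V$ be a closed, connected surface with a product neighborhood $\Sigma\times I$. A {\em generalized 3--handle} on $\Sigma$ is a product $N\times I$ attached along $\Sigma\times I$, where $N$ is a compact, connected, orientable 3--manifold with $\partial N=\Sigma$. We call $N\times\{1\}$ its {\em top face}. Since $\Sigma$ becomes nullhomologous, a symplectic form can extend over this handle only if $c_1$ vanishes on $\Sigma$.

\begin{lem}\label{three}
Let $\Sigma$ be a closed, connected, oriented surface in the boundary of a convex manifold $V$ that is exact near $\Sigma$. If $\langle c_1(V),\Sigma\rangle=0$, then some generalized 3--handle on $\Sigma$ yields a convex manifold, whose structure agrees with that of $V$ outside a preassigned neighborhood of $\Sigma$.
\end{lem}

\begin{proof}
We use Giroux's theory of convex surfaces \cite{Gi}, \cite{Ge}. After a perturbation, $\Sigma$ is convex, with a nonempty dividing set $\Gamma$ that splits it into regions $R_\pm$. Then
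$$\chi(R_+)-\chi(R_-)=\langle c_1(V),\Sigma\rangle=0.$$
Reverse the orientation of $R_-$, so that both regions have oriented boundary $\Gamma$. Choose a connected surface $Q$ bounded by $-\Gamma$ and one more circle $C$, and let $P_\pm=R_\pm\cup Q$. These surfaces are connected, with boundary $C$ and equal Euler characteristics. Hence, there is an orientation-preserving diffeomorphism $\psi\co P_+\to P_-$ that is the identity near $C$. Choose primitives $\lambda_\pm$ of area forms on $P_\pm$ that agree near $Q$, whose Liouville fields cross $\Gamma$ into $Q$, and that equal $\kappa e^s d\varphi$ in collar coordinates $(s,\varphi)$ near $C=\{s=0\}$, for some constant $\kappa>0$.

For a large number $T$ to be chosen later, let
$$N'=(P_-\times[-2,-1])\cup(Q\times[-1,1])\cup(P_+\times[1,T-2]),$$
with $P_+\times\{T-2\}$ glued to $P_-\times\{-2\}$ by $\psi$. Denote the second coordinate by $v\in\R/T\Z$. Define a 1--form $\mu$ on $N'$ to be $\lambda_\pm$ for $|v|\le2$, and to be $(1-\rho(v))\lambda_++\rho(v)\psi^*\lambda_-$ for $2\le v\le T-2$. Here $\rho$ increases from 0 to 1, is constant near the endpoints, and has derivative $O(1/T)$. Then $dv\wedge d\mu$ is a volume form, and $\mu\wedge d\mu$ is $O(1/T)$ compared with it.

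The boundary of $N'$ consists of the torus $C\times\R/T\Z$ and a copy
$$(R_+\times\{1\})\cup(\Gamma\times[-1,1])\cup(R_-\times\{-1\})$$
of $\Sigma$ with corners. On the region $|v|<2$, let $W_0$ be the Liouville field of $\lambda_\pm$, and let $W=W_0+v\partial_v$. Then $W$ points into $N'$ along this copy of $\Sigma$. Replace the latter by a nearby smooth surface in $\Int N'$ transverse to $W$, again called $\Sigma$, and discard the region between them. On $N'\times\R$, with last coordinate $t$, the form
$$\omega=d\mu+dv\wedge dt$$
is symplectic. Near $\Sigma\times\R$ it has the primitive $\lambda=\mu+v\,dt$, whose Liouville field is $W$. Thus, $\lambda$ restricts to a $t$--invariant contact form on $\Sigma\times\R$. For this form, $\Sigma\times\{0\}$ is convex with dividing set $\{v=0\}$, and its positive and negative regions are $R_\pm$.

By Giroux's realization lemma, we may isotope the original surface in $\partial V$ so that it has the same characteristic foliation as this model. It then has a neighborhood contactomorphic to $\Sigma\times(-\delta,\delta)$, for some $\delta>0$ that does not depend on $T$. After pushing $\partial V$ along its Liouville flow near $\Sigma$ and decreasing $\delta$, we may assume the contact forms agree. The Liouville flows now identify the collars, so we can glue $N'\times[-\epsilon,\epsilon]$ to $V$ symplectically, where $\epsilon=\delta/2$.

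Next we make the boundary convex at the corners $\Sigma\times\{\pm\epsilon\}$. Let $\eta(t)$ be a $C^1$--small odd function, compactly supported in $(-\delta,\delta)$, with $a=\eta(\epsilon)>0$. The primitive $\lambda'=\lambda-d(v\eta(t))$ of $\omega$ has Liouville field
$$W_0+(1-\eta'(t))\,v\partial_v+\eta(t)\,\partial_t.$$
This is still positively transverse to $\Sigma\times\R$, and it points outward along the faces $t=\pm\epsilon$. It is therefore transverse to the boundary after the corners are rounded. So $\lambda'$ defines a contact structure there that satisfies the convexity condition and equals the original one near $t=\pm\delta$. On the faces $t=-\epsilon$ and $t=\epsilon$, the form $\lambda'$ restricts to $\alpha_+$ and $-\alpha_-$, respectively, where
$$\alpha_\pm=a\,dv\pm\mu.$$
These forms are defined on all of $N'$. For large $T$, we have
$$\pm\alpha_\pm\wedge d\alpha_\pm=\alpha_\pm\wedge d\mu=a\,dv\wedge d\mu\pm\mu\wedge d\mu>0.$$
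The face $t=-\epsilon$ has the boundary orientation $dv\wedge d\mu$, and the other face has the opposite one. So both faces are convex.

It remains to fill the torus boundary of $N'$. We claim that $T^2\times S^1$ has a positive contact structure $\xi_+$ and a negative one $\xi_-$, both transverse to the $S^1$--fibers, such that $\xi_\pm=\ker(d\theta\pm r^2d\varphi)$ near one fiber. Here $\theta\in\R/2\pi\Z$ is the fiber coordinate, and $(r,\varphi)$ are polar coordinates on $T^2$. Start with the positive contact structure $\ker(d\theta+\cos\theta\,dx-\sin\theta\,dy)$. Viewing it as a connection, retrivialize over a small disk by radial parallel transport. There it becomes $\ker(d\theta+f\,d\varphi)$, with $f=0$ at $r=0$, and the contact condition for $r>0$ is $\partial f/\partial r>0$. We can preserve this condition while changing $f$ to a small multiple of $r^2$ near $r=0$. Rescaling $r$ gives $\xi_+$, and a reflection of $T^2$ gives $\xi_-$.

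Near $C\times\R/T\Z$, set $\theta=2\pi v/T$ and $r^2=2\pi\kappa e^s/(aT)$. Then $\alpha_\pm$ is a positive multiple of $d\theta\pm r^2d\varphi$. For large $T$ these values of $r$ are small. So we can remove a thin solid torus from $T^2\times S^1$ and glue the rest to $N'$, matching $\xi_\pm$ with $\ker\alpha_\pm$. Call the result $N$. The form $dv$ extends as a multiple of $d\theta$, and $d\mu$ extends as the pullback of an area form on the punctured torus. The formula for $\omega$ now defines a symplectic form on $N\times[-\epsilon,\epsilon]$. Both faces are convex, since $\xi_\pm$ are positively transverse to the fibers.
\end{proof}

The manifold $N$ above depends on the dividing set. The next lemma reconciles different choices.

\begin{lem}\label{common}
For $j=1,\dots,k$, let $N_j$ be a compact, connected 3--manifold in the boundary of a convex manifold $V_j$, with $\partial N_j$ identified with a fixed connected surface $\Sigma$ (by maps of either orientation). Then one can attach Weinstein handles to each $V_j$, in the interior of $N_j$, so that the resulting 3--manifolds are all diffeomorphic rel $\Sigma$.
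\end{lem}

\begin{proof}
By induction, we may assume that $N_1,\dots,N_{k-1}$ are identified with one manifold $N$. By the Lickorish--Wallace theorem rel boundary, $N_k$ is obtained from $N$ by surgery on a framed link $\ell$. Choose $g$ large enough that Lemma~\ref{genus} applies to every component of $\ell$ in every $V_j$ with $j<k$, and attach genus--$g$ handles along $\ell$. This changes $N$ to a manifold $N'$ independent of $j$. Let $w\subset N'$ be the union of the standard links of these handles. It is Legendrian with its contact framing in each of the $k-1$ contact structures, and surgery on it yields $N_k$.

Thus, $N'$ is obtained from $N_k$ by surgery on the dual framed link $w^*$. For large $g'$, attach genus--$g'$ handles to $V_k$ along $w^*$, again by Lemma~\ref{genus}. This changes $N_k$ to a manifold $N''$, made from the common exterior of $w$ and $w^*$ by gluing in copies of $F_{g'}\times S^1$. The circle $\partial F_{g'}$ is glued to the framing curve of $w^*$, which is the meridian of $w$. The factor $S^1$ is glued to the meridian of $w^*$, which is the framing curve of $w$. So $N''$ is also obtained from $N'$ by replacing a framed neighborhood $D^2\times S^1$ of each component of $w$ with $F_{g'}\times S^1$. By Lemma~\ref{round}, Weinstein handles achieve this for every $j<k$, however large $g'$ may be.
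\end{proof}

\noindent The 4--manifolds produced by the lemma still depend on $j$. This will be harmless, since we will only use a collar of the common face.

\section{Controlling the genus function}\label{Main}

Let $H$ be a smooth 4--dimensional handlebody without 4--handles, and let $H_1$ be the union of its 0-- and 1--handles. Let $\widetilde H$ be an oriented finite cover, and denote lifts by tildes. Build $\widetilde H_1$ from Weinstein handles, and fix a complex trivialization of its tangent bundle. This determines a cocycle representing $w_2(\widetilde H)$. An integral 2--cochain reducing to this cocycle will be called {\em characteristic}.

\begin{lem}\label{main}
Let $\cZ$ be a bounded set of characteristic cochains on $\widetilde H$. Then $\Int H$ has a smoothing, stably isotopic to the original one and equal to it on $H_1$, with the following property. Suppose $z\in\cZ$ restricts to a cocycle on a finite subhandlebody $L\subset\widetilde H$. Then every open set $U$ with compact closure in $\Int L$ embeds smoothly, preserving orientation, in a compact, connected convex manifold whose Chern class agrees with $z$ on $\HH_2(U)$.
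\end{lem}

\begin{adden}\label{add}
Suppose that $\widetilde H=H$ and $\cZ=\{z\}$, and that some 2--handles of $H$ are Weinstein handles whose rotation numbers are given by $z$. Then the smoothing can be chosen to equal the original one on these handles as well.
\end{adden}

\begin{proof}[Proof of Lemma~\ref{main} and Addendum~\ref{add}]
We begin by replacing each 2--handle $h$ of $H$ by a handle of genus $g(h)$ on the same framed knot. Let $Z$ be the union of $H_1$ with these handles. There are finitely many lifts $\tilde h$ of $h$, and finitely many values $z(\tilde h)$ for each. Choose $g(h)$ so large that Lemma~\ref{genus} realizes all of these values as relative Chern numbers. (Their parities are correct since each $z$ is characteristic.) For the handles of the addendum, take $g(h)=0$. Fix one realization for each lift and value. Then each $z\in\cZ$ determines an exact convex structure on $\widetilde Z$, whose Chern class is given by $z$. Near any compact set, only finitely many of these structures are distinct.

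We next describe how $Z$ lies in $H$. Write each 2--handle as $h=D^2\times I\times J$, where $I$ and $J$ are intervals. By transversality to the belt circle, we may assume that the 3--handles meet $h$ in sets $D^2\times\{1\}\times J_i$, for disjoint intervals $J_1,\dots,J_m\subset J$. Here each $J_i$ corresponds to the second factor of a 3--handle $B^3\times I$. Let $J_0$ be one more interval, at an end of $J$ and disjoint from the others. Decompose $D^2\times I$ by (\ref{heegaard}) with $g=g(h)$, so that $Z\cap h=F_g\times I\times J$. Enlarge each 3--handle $e$ by the sets $A\times J_i$ lying under it. The result is a generalized 3--handle $N_e^0\times I$, attached to $Z$ along a connected surface $\Sigma_e$, where $N_e^0$ is a 3--ball with 1--handles added. The surfaces $\Sigma_e$ are disjoint, and $\Sigma_e$ represents the cycle $\partial e$. Let $Y^0\subset H$ be the union of $Z$, these generalized 3--handles, and the 2--handles $A\times J_0$ and $B\times J$ in each $h$. All of these handles lift homeomorphically to $\widetilde H$, since their inclusions into $H$ are trivial on $\pi_1$.

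Although $Y^0$ is smaller than $H$, it contains a copy of $H$. To see this, choose a 3--ball $\beta\subset D^2\times I$ that contains $A$ and meets the boundary in a disk in $D^2\times\{1\}$. Deleting $\beta\times(J-J_0)$ from $h$ just pushes in part of its boundary, so it leaves a 2--handle with the same attaching region. Each 3--handle, lengthened by the corresponding sets $\beta\times J_i$, is attached to these smaller 2--handles exactly as before. We obtain a smooth embedding $j\co H\to Y^0$. It is the inclusion on $H_1$ and on the cores of the 2--handles, which we place in the slices $D^2\times I\times J_0$. It carries each subhandlebody into the union of the corresponding pieces of $Y^0$. If $g(h)=0$, we omit $\beta$, so that $j$ is the inclusion on $h$.

Now fix a 3--handle $e$. Consider the pairs $(\tilde e,z)$ for which $\tilde e$ is a lift of $e$ and $z\in\cZ$ vanishes on $\partial\tilde e$. These determine finitely many germs of exact convex structures along $\Sigma_e$, each with $c_1$ vanishing on $\Sigma_e$. Attach a generalized 3--handle for each germ by Lemma~\ref{three}, and apply Lemma~\ref{common} to their top faces. We obtain a single 3--manifold $N_e$ bounded by $\Sigma_e$ that is the new top face for every germ. In each case, a collar of this face is a generalized 3--handle $N_e\times I$ on $\Sigma_e$.

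Choose a framed link in $N_e$ on which surgery gives $N_e^0$ rel boundary, and attach 2--handles along it to the top face of $N_e\times I$. A collar of the resulting top face is a copy of $N_e^0\times I$. Let $Y^1$ be the union of $Z$, the handles $N_e\times I$, these new 2--handles, and the 2--handles $A\times J_0$ and $B\times J$. Then $Y^0$ embeds smoothly in $Y^1$, piece by piece.

Each of the 2--handles just listed is attached along a framed knot in $\partial Z$ or in some top face $N_e$. Over all lifts and all relevant $z$, only finitely many germs of convex structures occur along this kn. For each germ, choose a Casson handle whose finite subtowers are built from Weinstein handles, and let $CH$ be a common refinement of these. Let $Y$ be obtained from $Y^1$ by replacing each of the 2--handles with its Casson handle $CH$. Freedman's homeomorphisms identify $\Int Y$ with $\Int Y^1$, and we pull back the smoothing of $\Int Y$ by
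$$\Int H\overset{j}{\longrightarrow}\Int Y^0\subset\Int Y^1\approx\Int Y.$$
This smoothing is the original one on $H_1$ and on the handles of the addendum. The smoothings of $\Int Y$ and $\Int Y^1$ differ only inside the 2--handles. These carry no 3--cohomology rel their attaching regions, so the stable isotopy class is unchanged.

Finally, let $z$, $L$ and $U$ be given. Enlarging $U$, we may assume it is $L$ minus a boundary collar. Its image in the cover $\widetilde Y$ lies in the union of finitely many pieces of $\widetilde Z$, the generalized 3--handles corresponding to $L$, and finite subtowers of finitely many Casson handles. Build a compact convex manifold $V$ as follows. Begin with a large finite part of $\widetilde Z$, with the structure determined by $z$. For each 3--handle $\tilde e$ of $L$, we have $z(\partial\tilde e)=0$. So we may attach the generalized 3--handle and the Weinstein handles that were chosen above for the germ of $(\tilde e,z)$. The result contains $N_e\times I$ as a collar of its top face. Then attach high enough subtowers of the Casson handles chosen for the resulting germs, and make $V$ connected with 1--handles. Since each $CH$ refines the Casson handle used here, $U$ embeds smoothly in $V$.

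Each class in $\HH_2(U)$ is represented by a cellular cycle made from the cores of 2--handles. In the slice $D^2\times I\times J_0$, such a core is homologous rel boundary to the surface $F_g$. If the towers are high enough, finitely many such homologies lie in $V$, and they account for all of $\HH_2(U)$. On the resulting cycles in $\widetilde Z$, the class $c_1(V)$ is given by $z$.
\end{proof}

To apply the lemma to an open 4--manifold $X$, we fix the following notation. Smooth $X$ in any given stable isotopy class, and choose a locally finite handle decomposition, for example from a triangulation. Let $H$ be the union of the handles of index at most 3, and let $P$ be the set of centers of the 4--handles. Then $X-P$ is diffeomorphic to $\Int H$, by a map that is the identity outside a thin collar. Choose a locally finite family of disjoint, properly embedded rays, one starting at each point of $P$. Following the 1--skeleton, we can make each ray pass through the middle of infinitely many 0--handles. Let $X^-\subset X-P$ be the complement of the rays. There is a diffeomorphism $\phi\co X\to X^-$, supported in disjoint tubular neighborhoods of the rays and isotopic in $X$ to the identity. Each smoothing of $\Int H$ now induces one on $X^-$, and hence on $X$.

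\begin{proof}[Proof of Theorem~\ref{mainthm}]
Theorem~\ref{adj} shows that (b) implies (c). Applying (c) to any one surface in a given class shows that (c) implies (a). Assume (a), with $\cC$ nonempty, and fix $c_0\in\cC$. Represent $c_0|\widetilde H$ by a cocycle $z_0$. After adding a coboundary, we may assume $z_0$ is characteristic. Each $c\in\cC$ has the form $c_0+2u$, and these classes $u$ form a bounded set. By Lemma~\ref{algebra}(a), there is a bounded set of characteristic cocycles $z_0+2y_u$ agreeing on $\HH_2(\widetilde H)$ with the classes of $\cC$. Apply Lemma~\ref{main} to this set. If $U\subset\widetilde X$ has compact closure, then its image under the lift of $\phi$ has compact closure in the interior of some finite subhandlebody of $\widetilde H$. The lemma and Theorem~\ref{adj} now give (b).
\end{proof}

Let $\pi\co\widehat X\to X$ be the orientation double cover, with its canonical orientation. When $X$ is orientable, $\widehat X$ consists of two oppositely oriented copies of $X$. Fix a characteristic class $c_0$ on $\widehat X$.

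\begin{proof}[Proof of Theorem~\ref{norm}]
Choose a basis $\{e_i\}$ and coordinates $u_i$ as in Lemma~\ref{algebra}(b), and integers $m_i\ge\|e_i\|$. Let $\cU$ be the set of all finite sums $\sum\pm m_iu_i$ with distinct indices. Only finitely many $u_i$ are nonzero on a given class $\alpha$. So $\cU$ is bounded, and
$$\max_{u\in\cU}\langle u,\alpha\rangle=\sum m_i|\langle u_i,\alpha\rangle|\ge\|\alpha\|.$$
Apply Theorem~\ref{mainthm} to the classes $c_0+2\pi^*u$ on $\widehat X$. If $X$ is orientable, apply (\ref{AI}) to the lift of $F$ whose self-intersection is $|F\cdot F|$. Since $\cU=-\cU$, we can choose $u$ so that $|\langle c_0+2\pi^*u,F\rangle|\ge2\|F\|$.

If $X$ is nonorientable, orient $\widehat F=\pi^{-1}(F)$ by lifting the orientation of $F$. Then $\widehat F\cdot\widehat F=0$, since the deck transformation preserves $\widehat F$ and reverses the orientation of $\widehat X$. Summing (\ref{AI}) over the components of $\widehat F$ gives
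$$2(2g(F)-2)\ge|\langle c_0,\widehat F\rangle+4\langle u,F\rangle|,$$
and the right side is at least $4\|F\|$ for suitable $u$.
\end{proof}

Let $\Lambda$ be the quotient of $\HH_2(X)$ by the undetected classes. The theorem also applies to spheres after we add a tube. So for a norm on $\Lambda$, it shows that no detected class is represented by a sphere or torus.

\begin{cor}\label{orbits}
Every open 4--manifold $X$ has a smoothing whose diffeomorphism group acts on $\Lambda$ with finite orbits. The genus functions of the smoothings of $X$ lie in infinitely many orbits of the automorphism group of $\HH_2(X)$ if $\Lambda\ne0$, and in uncountably many if $\Lambda$ has infinite rank.
\end{cor}

\begin{proof}
Use the norms $\sum m_i|\langle u_i,\cdot\rangle|$ with $m_i>0$. If $m_i\to\infty$, or if the rank is finite, then only finitely many elements of $\Lambda$ are represented in each genus. This proves the first assertion. Taking all $m_i$ large makes the least genus of a detected class arbitrarily large, which proves the second. For the last, suppose a sequence of smoothings is given. Choose $g_n\ge1$ so that the classes of genus at most $g_n$ in the $n^{\rm th}$ smoothing span a subgroup of $\Lambda$ with rank greater than $n$. Choose $m_i>2g_n$ for all $n<i$. In the resulting smoothing, that rank is at most $n$ for every $n$, so its genus function is inequivalent to all of the given ones.
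\end{proof}

\section{Minimal genus at infinity}\label{Ends}

A class at infinity may be nullhomologous in $X$, as happens for $S^1\times\R^3$. To handle this, we use cochains that are cocycles only outside a compact set, as Lemma~\ref{main} allows. The difficulty is that every neighborhood of infinity in $X^-$ follows the rays back into that compact set. We deal with these parts of the neighborhood by a connected sum.

\begin{lem}\label{sum}
Let $V_0,\dots,V_k$ be compact, connected convex manifolds with nonempty boundary. If $F\subset V_0\#\cdots\#V_k$ is an embedded surface, possibly disconnected, whose homology class is $\alpha\in\HH_2(V_0)$, then
$$2g(F)\ge\alpha\cdot\alpha+|\langle c_1(V_0),\alpha\rangle|.$$
\end{lem}

\begin{proof}
For each $i>0$, choose an arc from $\partial V_0$ to $\partial V_i$ that crosses the $i^{\rm th}$ connected sum sphere once. By general position, these arcs are disjoint from each other and from $F$. Deleting their neighborhoods leaves the boundary sum of the manifolds $V_i$, with the same $\HH_2$. This boundary sum is convex. Apply Theorem~\ref{adj} to each component of $F$, after adding a tube to each sphere, and add the inequalities.
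\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinity}]
Exhaust $X$ by compact sets $K_n$. Let $H^n\subset H$ be the largest subhandlebody disjoint from $K_n$, which contains all but finitely many handles. Let $\cU_n\subset\HH^2(X-K_n)$ consist of the classes $\pm nu_i$, for coordinates $u_i$ as in Lemma~\ref{algebra}(b) on the components of $X-K_n$. This set is bounded. Use Lemma~\ref{algebra}(a) on $H^n$ to obtain cocycles $y_u$ for $u\in\cU_n$, and extend them by 0 to cochains on $H$. Let $z_0$ be a characteristic cocycle on $\widehat H=\pi^{-1}(H)$. Let $\cZ$ consist of $z_0$ and the cochains $z_0+2\pi^*y_u$, for all $n$ and all $u\in\cU_n$. Each handle lies in only finitely many $H^n$, so $\cZ$ is bounded. Smooth $X-P$ by Lemma~\ref{main}, and pull this back to $X$ by $\phi$.

Let $\alpha$ be as in the theorem. For all large $n$, its image $\alpha_n\in\HH_2(X-K_n)$ is detected. Fix such an $n$. It suffices to show that $G_\infty(\alpha)\ge n$.

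Choose a compact set $K\supset K_n$ so that $X-P-K$ is identified with a subset of $\Int H^n$. Only finitely many rays meet $K$. On the $i^{\rm th}$ of these, choose a point $x_i$ in the middle of a 0--handle, so that the ray avoids $K$ from $x_i$ onward. Let $B_i$ be a thin closed 4--ball around the initial segment of this ray, with the ray leaving transversely at $x_i\in\partial B_i$. We take these balls disjoint from each other and from the other rays. Near $x_i$ the smoothing is the original one, so there is a small, open, smooth 3--disk $D_i\subset\partial B_i-K$ centered at $x_i$. Let
$$U_0=X-K-\bigcup B_i\qquad\text{and}\qquad U=U_0\cup\bigcup(D_i\cup\Int B_i).$$
The complement of $U$ is compact and misses the rays, so $U\cap X^-$ is a neighborhood of infinity in $X^-$. Also, $\HH_2(U)=\HH_2(U_0)$. We can represent $\alpha$ arbitrarily far out by surfaces that miss the rays, and then push these surfaces off the support of $\phi$. Hence, $\phi_*\alpha$ and $\alpha$ have the same image in $\HH_2(U)$. It now suffices to show that $g(F)\ge n$ for every smooth surface $F\subset U-P$ representing this image.

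Let $\widehat F=\pi^{-1}(F)$. Then $g(\widehat F)\le2g(F)$, and $\widehat F\cdot\widehat F=0$ as before. Choose $u\in\cU_n$ with $|\langle u,\alpha_n\rangle|\ge n$, and let $z=z_0+2\pi^*y_u$. Changing the sign of $u$ if necessary, we may assume that $z$ has absolute value at least $4n$ on the class lifting $\alpha_n$.

The part of $\widehat F$ lying outside the lifted balls is a compact subset of $\pi^{-1}(\Int H^n)$, where $z$ is a cocycle. By Lemma~\ref{main}, a neighborhood of this part and of the lifted disks $D_i$ embeds in a convex manifold $V_0$ whose Chern class is given by $z$. For each lift of a ball $B_i$, delete a small open ball around its point of $P$, disjoint from $\widehat F$. Using the cocycle $z_0$, embed a neighborhood of the remaining shell in a separate convex manifold. Now form the connected sum of $V_0$ with each of these manifolds. In $V_0$ we remove a small ball lying on the inner side of the lifted disk $D_i$, with that disk in its boundary. In the other summand we remove such a ball on the outer side, and we glue so as to match the two copies of the disk. The pieces of $\widehat F$ fit together to give a smooth embedding of $\widehat F$ in the connected sum.

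Since the shells have no 2--homology, the class of $\widehat F$ comes from $V_0$. It is obtained by capping the outer part of $\widehat F$ with Seifert surfaces in the lifted disks, and so it lifts $\alpha_n$. Lemma~\ref{sum} gives $4g(F)\ge2g(\widehat F)\ge4n$.
\end{proof}

\section{Related phenomena}\label{Related}

Addendum~\ref{add} allows us to keep prescribed surfaces smooth while imposing an adjunction inequality that is sharp for them.

\begin{prop}\label{sharp}
Let $\{F_i\}$ be a locally finite family of disjoint, connected, generically immersed surfaces in a smooth, oriented, open 4--manifold $X$. Suppose $F_i$ has genus $g_i$ and $k_i$ double points, all positive. Let $c$ be a characteristic class such that
$$\langle c,F_i\rangle=2(g_i+k_i)-2-F_i\cdot F_i\ge0$$
for all $i$. Then $X$ has a smoothing that agrees with the given one near each $F_i$, and satisfies Theorem~\ref{mainthm}(b) for $\widetilde X=X$ and $\cC=\{c\}$.
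\end{prop}

\begin{proof}
A regular neighborhood of $F_i$ is a handlebody with a single 2--handle. Its attaching circle has a Legendrian representative with Thurston--Bennequin invariant $2(g_i+k_i)-1$ and rotation number 0 \cite{Ann}. After we add $\langle c,F_i\rangle$ zigzags of the same sign, the 2--handle is a Weinstein handle with Chern number $\langle c,F_i\rangle$. Extend these handlebodies to a handle decomposition of $X$, and extend their Weinstein structures over the remaining 0-- and 1--handles. Each of the given 2--handles is a cellular cycle, so any cocycle representing $c$ gives its rotation number. Now repeat the proof of Theorem~\ref{mainthm}, using Addendum~\ref{add} and choosing the support of $\phi$ to miss the surfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Orient $X$ so that $\alpha\cdot\alpha\le0$, and represent $\alpha$ by a connected, tame surface $F$ of genus $g$. The standard smoothing of a tubular neighborhood of $F$ extends over $X$, since the complement has no compact components \cite{Q}; see \cite[proof of Theorem~8.1]{G}. Suppose $\langle u,\alpha\rangle=1$. By adding an even multiple of $u$ to any characteristic class, we obtain one whose value on $\alpha$ is $2g-2-\alpha\cdot\alpha$. In the smoothing given by Proposition~\ref{sharp}, the surface $F$ is smooth, and (\ref{AI}) shows that every connected representative of positive genus has genus at least $g$. Since $g\ge2$, adding a tube excludes spheres as well. Thus, $G(\alpha)=g$.
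\end{proof}

\noindent The value $G^{\rm TOP}(\alpha)$ is itself realized by \cite[Theorem~8.1]{G}. So for these classes, the only value left undecided is 1, when $G^{\rm TOP}(\alpha)=0$.

\begin{example}
Let $X=S^1\times S^2\times\R$, and let $\alpha$ be the class of $S^2$ at the positive end. Its {\em positive kinkiness at infinity} is the least $k$ such that immersed spheres with at most $k$ positive double points represent $\alpha$ in every neighborhood of that end \cite[Section~8]{G}. The corresponding topological value is 0. Fix $k\ge2$, and obtain $F_i$ from the sphere $\{p\}\times S^2\times\{i\}$, $i\in\Z^+$, by adding $k$ positive double points locally. Apply Proposition~\ref{sharp} with $\langle c,\alpha\rangle=2k-2$. The spheres $F_i$ remain smooth, and Theorem~\ref{adj} shows that no immersed sphere in this class has fewer positive double points. So the positive kinkiness at infinity is exactly $k$.
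\end{example}

Our lower bounds all come from evaluating integral cohomology classes, so they say nothing about the rest of the homology. Torsion classes are undetected, for example, as are all classes in the complement of a dyadic solenoid in $S^4$, where $\HH_2\cong\Z[\frac12]$.

\begin{ques}\label{last}
Let $\alpha$ be a nonzero, undetected class in an open 4--manifold. Must $G(\alpha)$ be unbounded as the smoothing varies?
\end{ques}

\end{document}
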